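\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
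\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Overpartition ranks and linear functional equations]
{Overpartition ranks and the linear functional equations of their weak Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Lovejoy completed the generating function for Dyson's rank of
overpartitions, at a primitive $c$-th root of unity, to a weak Maass form. We show
that for $c\geq 3$ this form satisfies no linear functional equation beyond its
modularity on $\pm\Gamma_1(\lcm(2,c))$, unless $c$ is $4$, $5$, $12$ or $20$. That is,
its translates by the cosets of this group in $\SL_2(\R)$ are linearly independent.
All four exceptions are genuine. We also determine the full symmetry group and the
exact level. As an application, rank differences modulo an odd prime other than $5$
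satisfy no linear identity on any arithmetic progression.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

The \emph{rank} of a partition, its largest part minus its number of parts, was
proposed by Dyson \cite{Dy} as an explanation of Ramanujan's congruences modulo $5$
and $7$. The identities he predicted, proved by Atkin and Swinnerton-Dyer \cite{AS},
are linear functional equations for the rank generating function at roots of unity.
Bringmann and Ono \cite{BO} found functional equations of another kind: after a
non-holomorphic correction these series are modular. Garvan \cite{Ga} later enlarged
the group. In this paper we ask whether further functional equations exist, and we
answer the question for overpartitions.

An \emph{overpartition} is a partition in which one may overline the first part of
each size. Let $\overline N(m,n)$ count the overpartitions of $n$ with rank $m$.
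Write $z=x+iy$, $e(x):=e^{2\pi i x}$, $q:=e(z)$, and
\[
\theta(z):=\sum_{n\in\Z}q^{n^2},\qquad
\varphi(z):=\sum_{n\in\Z}(-1)^nq^{n^2}=\frac{\eta^2(z)}{\eta(2z)}.
\]
Lovejoy's generating function \cite{Lo} can be put in the form (see \cite{JSS})
\begin{equation}\label{gen}
\mathcal O(u;q):=\sum_{m,n}\overline N(m,n)u^mq^n
=\frac{1-u}{1+u}\cdot\frac1{\varphi(z)}\sum_{n\in\Z}(-1)^nq^{n^2}\frac{1+uq^n}{1-uq^n}.
\end{equation}
Throughout, $a$ and $c$ are coprime. For $c\geq3$ we use the completion in the
normalization of \cite{JS},
\begin{equation}\label{defM}
\M\left(\tfrac ac;z\right):=\mathcal O\left(e\left(\tfrac ac\right);q\right)
-\frac{2\tan(\pi a/c)}{\sqrt\pi}\sum_{n\geq1}(-1)^n\sin\left(\tfrac{4\pi an}{c}\right)
\Gamma\left(\tfrac12;4\pi n^2y\right)q^{-n^2},
\end{equation}
where $\Gamma(s;x)$ is the incomplete gamma function. For $c=2$ let
\[
\M\left(\tfrac12;z\right):=\mathcal O(-1;q)-\frac{\sqrt2}{\pi i}
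\int_{-\bar z}^{i\infty}\frac{\varphi(\tau)\,d\tau}{(-i(\tau+z))^{3/2}}.
\]
A \emph{weak Maass form} of weight $k$ on a subgroup of $\Gamma_0(4)$ is a smooth
function which transforms like $\theta^{2k}$, is annihilated by the weight $k$
Laplacian, and has at most linear exponential growth at the cusps.

The main theorem of Bringmann and Lovejoy \cite{BL} says that for $c\geq3$ the
function $\M(\frac ac;z)$ is a weak Maass form of weight $k=\frac12$ on
$\Gamma_1(16c^2)$. The level may be lowered to $4c^2$ if $2\mid c$ and to $c^2$ if
$4\mid c$. For $c=2$ they obtained weight $k=\frac32$ on $\Gamma_0(16)$. Dewar
\cite{De} studied the non-holomorphic parts. Jennings-Shaffer \cite{JS} gave compact
transformation formulas under $\SL_2(\Z)$ and a simple multiplier on a larger group,
and Jennings-Shaffer and Swisher \cite{JSS} extended this to the $M_d$-rank. Formulas
for rank differences and deviations are found in \cite{LO,JS,LO2,AOS}.

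These works exhibit functional equations. Our main result shows that, with four
exceptions, modularity accounts for all linear ones. Let
\[
C:=\lcm(2,c),\qquad \Gamma_c:=\pm\Gamma_1(C).
\]
For $g=\mat\alpha\beta\gamma\delta\in\SL_2(\R)$ we call
$\M|g:=(\gamma z+\delta)^{-k}\M(\frac ac;gz)$ a \emph{translate} of $\M$. Up to a
constant factor it depends only on the coset $\Gamma_cg$ (Proposition \ref{law}). A
function $H$ has an \emph{exponential singularity} at $x\in\R$ if
$\liminf_{y\to0^+}y\log|H(x+iy)|>0$.

\begin{theorem}\label{main}
Let $c\geq3$.
\begin{enumerate}
\item If $c\notin\{4,5,12,20\}$, then the translates $\M|g$, for
$g\in\Gamma_c\backslash\SL_2(\R)$, are linearly independent over $\C$. In fact every
nontrivial finite linear combination of them has an exponential singularity.
\item If $c\in\{4,5,12,20\}$, then these translates are linearly dependent.
\end{enumerate}
\end{theorem}

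We also obtain the optimal group and the optimal level in the theorem of \cite{BL}.

\begin{theorem}\label{group}
\begin{enumerate}
\item Let $c\geq2$, $c\neq4$, and $g\in\SL_2(\R)$. Then $\M|g$ is a constant multiple
of $\M$ if and only if $g\in\Gamma_c$.
\item Let $c\geq3$ and $4\mid N$. Then $\M(\frac ac;z)$ is a weak Maass form on
$\Gamma_1(N)$ if and only if $N_c\mid N$, where
\[
N_c:=\begin{cases}16c^2&\text{if $c$ is odd},\\ 4c^2&\text{if }c\equiv2\pmod4,\\
c^2/4&\text{if }c\equiv4\pmod 8,\\ c^2&\text{if }8\mid c.\end{cases}
\]
\end{enumerate}
\end{theorem}

\noindent\emph{Four remarks.}

\noindent 1) The transformation law on $\Gamma_c$ can be extracted from the formulas
of \cite{BL} or \cite{JS}, and we claim no novelty for it. The content of the theorems
lies in the converse statements.

\noindent 2) For $c=4$ one has $\M=\theta$. For $c=5$ a relation comes from the
identity \eqref{five} below. The relations for $c=12$ and $c=20$ arise from Hecke
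operators at the prime $2$. Independence also fails for $c=2$, since the class number
formula of \cite{BL2} makes $\M(\frac12;z+\frac12)$ a Hecke eigenform.

\noindent 3) We do not describe all relations in the exceptional cases, nor relations
between forms with different values of $c$.

\noindent 4) The proof combines two classical ideas. The first is that a Hecke operator
multiplies the order of a pole. The second, due to Shimura \cite{Sh}, is that a double
coset acts as zero unless it is compatible with the multiplier. The difficulty is at
the primes dividing $2c$, where operators like $U_p$ could lower the order of a pole.
The multiplier of $\M$ excludes such operators unless $c\equiv4\pmod8$. The operator
$Q$ of Section \ref{small} is a version of that of Niwa \cite{Ni} and Kohnen
\cite{Ko}, and the algebra it generates with $W$ was studied by Loke and Savin
\cite{LS}.

\smallskip
As an application we consider $\overline N(r,\ell;n)$, the number of overpartitions of
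$n$ with rank congruent to $r$ modulo $\ell$. Lovejoy and Osburn \cite{LO} proved that
\begin{equation}\label{five}
\overline N(0,5;5n+2)=\overline N(2,5;5n+2).
\end{equation}
No other odd prime admits an identity of this kind.

\begin{corollary}\label{cor}
Let $\ell\neq5$ be an odd prime, and let $M\geq1$ and $B\geq0$ be integers. For every
nontrivial linear combination $b(n)$ of the sequences
\[
\overline N(r,\ell;Mn+B)-\overline N(0,\ell;Mn+B)\qquad\left(1\leq r\leq\tfrac{\ell-1}2\right)
\]
there is a $\kappa>0$ such that $|b(n)|>e^{\kappa\sqrt n}$ for infinitely many $n$.
\end{corollary}

Section \ref{trans} contains the transformation law and the principal parts at all
cusps. In Section \ref{hecke} we reduce Theorem \ref{main} to a statement about Hecke
operators acting on principal parts. We settle that statement in Sections
\ref{generic}--\ref{small}. Theorem \ref{group} and Corollary \ref{cor} are proved in
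Section \ref{last}.

\section{A transformation law and the principal parts}\label{trans}

The entries of a matrix $A\in\SL_2(\Z)$ are always $\mat\alpha\beta\gamma\delta$. We put
$T^x:=\mat1x01$, $S:=\mat0{-1}10$, and $E(x):=2\int_0^xe^{-\pi t^2}dt$. Written out,
Zwegers' completed Appell function of level $2$ is
\begin{multline*}
\cA(w,v;z):=\sum_{n\in\Z}\frac{q^{n^2+n}e(w+nv)}{1-e(w)q^n}\\
+\frac12\sum_{m\equiv n\ (2)}\left(\sgn\left(n+\tfrac12\right)
-E\left(n\sqrt y+\tfrac{\im(2w-v)}{\sqrt y}\right)\right)
q^{\frac{m^2-n^2}4}e\left(\tfrac{m+n}2v-nw\right).
\end{multline*}
By \cite{Zw} it has period $1$ in $w$ and in $v$, and it satisfies
\begin{equation}\label{zwegers}
\begin{gathered}
\cA(w+z,v;z)=e(2w-v+z)\cA(w,v;z),\qquad \cA(w,v+z;z)=e(-w)\cA(w,v;z),\\
\cA\left(\tfrac w{\gamma z+\delta},\tfrac v{\gamma z+\delta};Az\right)
=(\gamma z+\delta)\,e\left(\tfrac{\gamma(wv-w^2)}{\gamma z+\delta}\right)\cA(w,v;z).
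\end{gathered}
\end{equation}
For real row vectors $\mathbf w=(\lambda,\mu)$ and $\mathbf v=(\sigma,\rho)$ let
$w=\lambda z+\mu$, $v=\sigma z+\rho$, and
$\cB(\mathbf w,\mathbf v;z):=e((\sigma-\lambda)w)\cA(w,v;z)$. By \eqref{zwegers}, $\cB$
depends only on $\mathbf v$ modulo $\Z^2$, and for integers $l_1,l_2$
\begin{equation}\label{B}
\begin{split}
\cB(\mathbf w+(l_1,l_2),\mathbf v;z)&=e\big(l_1(\mu-\rho)-l_2(\lambda-\sigma)\big)\,
\cB(\mathbf w,\mathbf v;z),\\
\cB(\mathbf w,\mathbf v;Az)&=(\gamma z+\delta)\,\cB(\mathbf wA,\mathbf vA;z).
\end{split}
\end{equation}
When $v=\frac12$, the sum over odd $m$ vanishes and the sum over even $m$ gives
$\varphi$. Comparing with \eqref{gen} and \eqref{defM}, we find for $c\geq3$ that
\begin{equation}\label{Phi}
\Phi_a(z):=\cot\left(\tfrac{\pi a}c\right)\varphi(z)\M\left(\tfrac ac;z\right)
=-2i\,\cB\left(\left(0,\tfrac ac\right),\left(0,\tfrac12\right);z\right).
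\end{equation}

\begin{proposition}\label{law}
If $c\geq3$, then
\begin{align}
\Phi_a(Az)&=e\left(\tfrac{a^2\gamma\delta}{c^2}+\tfrac{a\gamma}{2c}\right)
(\gamma z+\delta)\,\Phi_{a\delta}(z)&&(A\in\Gamma_0(C)),\label{law1}\\
\M\left(\tfrac ac;Az\right)&=e\left(\gamma\left(\tfrac ac+\tfrac14\right)^2\right)
\frac{\theta(Az)}{\theta(z)}\,\M\left(\tfrac ac;z\right)
&&(A\in\Gamma_1(4)\cap\Gamma_1(c)).\label{law2}
\end{align}
The function $\varphi(z)\M(\frac12;z)$ transforms with weight $2$ and trivial character
on $\Gamma_0(2)$. In particular, $\M|A\in\C\M$ for all $c\geq2$ and $A\in\Gamma_c$.
\end{proposition}

\begin{proof}
Formula \eqref{law1} is \eqref{B} with $(l_1,l_2)=(a\gamma/c,0)$. The weight one form
$\varphi\theta=\eta^4(2z)/\eta^2(4z)$ has character $e(-\gamma/16)$ on $\Gamma_1(4)$, as
one checks on the generators $T$ and $\mat1041$. Dividing \eqref{law1} by it gives
\eqref{law2}.

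Termwise differentiation gives
$\varphi(z)\M(\frac12;z)=\frac{2i}\pi\,\partial_w\cA(w,\frac12;z)|_{w=1/2}$, where
$\partial_w$ is the Wirtinger derivative. Taking $A=-I$ in \eqref{zwegers} shows that
$\cA(\frac12,\frac12;z)=0$. Hence the derivative transforms with weight $2$ and with the
root of unity in \eqref{law1}, which equals $1$ for $c=2$. For the last assertion note
that $\Phi_a$ is odd in $a$ and has period $c$, and that $\varphi$ is modular on
$\Gamma_0(2)$.
\end{proof}

We record a consequence of \eqref{law1}.
\begin{equation}\label{cosets}
\parbox{0.85\textwidth}{The functions $\M(\frac{a'}c;z+x)$, with $0<a'<\frac c2$,
$(a',c)=1$ and $0\leq x<1$, are nonzero multiples of translates of $\M(\frac ac;z)$ by
distinct cosets of $\Gamma_c$.}
\end{equation}

\begin{proposition}\label{cusps}
Let $c\geq3$ and $A\in\SL_2(\Z)$. Let $\lambda$ be the distance from $a\gamma/c$ to
$\Z$, and let $\epsilon\in\{0,1\}$ be the parity of $\gamma$. The Fourier expansion of
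$\M|A$ involves only powers $q^{-n}$ with
\[
n\in\left(\lambda-\tfrac\epsilon4\right)^2+\tfrac{(C,\gamma)}C\,\Z .
\]
As $y\to\infty$, the function $\M|A$ is bounded unless $\epsilon=1$ and
$\lambda<\frac14$. In that case $\M|A=\sum a_nq^{-n}+O(1)$, where all $a_n\neq0$ and
$n$ runs over the positive numbers
\[
\left(\tfrac14-\lambda\right)^2-r\lambda\qquad(r=0,1,2,\dots).
\]
\end{proposition}

\begin{proof}
We may replace $A$ by $\pm A$ or $\pm AT$. So assume that
$a\gamma/c\equiv\lambda\pmod1$, and that $\delta$ is even if $\gamma$ is odd. By
\eqref{B} and \eqref{Phi}, $\M|A$ is a nonzero multiple of
\[
\frac{q^{\epsilon\lambda/2-\lambda^2}}{\varphi_\epsilon(z)}\,
\cA\left(\lambda z+\tfrac{a\delta}c,v_\epsilon;z\right),
\]
where $v_0=\frac12$, $\varphi_0=\varphi$, $v_1=\frac z2$, and
$\varphi_1=\sum_{m\in\Z}q^{(m+1/4)^2}$. Put $u=e(a\delta/c)q^\lambda$, and note that
$u\neq1$. The first sum in $\cA$ contributes
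\[
q^{-(\lambda-\epsilon/4)^2}\left(\tfrac u{1-u}+O\big(|q|^{1/2}\big)\right).
\]
In the double sum, the sum over $m$ cancels $\varphi_\epsilon$, and only even $n$ remain
if $\epsilon=0$. The $n$-th term becomes
\[
\tfrac12\zeta_n\left(\sgn\left(n+\tfrac12\right)-E(\nu\sqrt y)\right)q^{-\nu^2/4},
\qquad \nu=n+2\lambda-\tfrac\epsilon2,
\]
with $|\zeta_n|=1$ and $\zeta_0=1$. In both sums the exponents are congruent to
$-(\lambda-\frac\epsilon4)^2$ modulo $\lambda\Z+2^{-\epsilon}\Z=\frac{(C,\gamma)}C\Z$.

We have $|\sgn(\nu)-E(\nu\sqrt y)|\leq e^{-\pi\nu^2y}$. So only terms in which $\nu$ and
$n+\frac12$ have opposite signs can be unbounded. This happens exactly for $n=0$,
$\epsilon=1$, $\lambda<\frac14$, and then the total is
$q^{-(1/4-\lambda)^2}(1-u)^{-1}+O(1)$. In all other cases
$\lambda\geq(\lambda-\frac\epsilon4)^2$, so that the first sum is bounded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $c=4$ and $c=5$]
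For $c=4$ the sum in \eqref{defM} vanishes. By \eqref{law2} and Proposition \ref{cusps},
$\M$ lies in $M_{1/2}(\Gamma_1(4))=\C\theta$. Hence it is proportional to its translate
under $z\mapsto-1/(4z)$. For $c=5$, since $-n^2\not\equiv2\pmod5$, identity \eqref{five}
says that
\[
\sum_{a'=1}^2\sum_{j=0}^4\left(\cos\tfrac{4\pi a'}5-1\right)e\left(-\tfrac{2j}5\right)
\M\left(\tfrac{a'}5;z+\tfrac j5\right)=0 .
\]
This relation is nontrivial by \eqref{cosets}.
\end{proof}

\section{Translates and Hecke operators}\label{hecke}

From now on $c\geq3$ and $c\neq4$, unless stated otherwise. We replace $\M$ by its
translate
\[
F(z):=\begin{cases}\M(\frac ac;\frac zC)&\text{if }c\not\equiv4\pmod8,\\[2pt]
\M(\frac ac;\frac{2z}c)&\text{if }c\equiv4\pmod8,\end{cases}
\]
and $\Gamma_c$ by the corresponding conjugate $\Gamma\subset\PSL_2(\Z)$.

Let $G:=\mathrm{PGL}_2^+(\Q)\subset\PSL_2(\R)$. We represent $g\in G$ by an integer
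matrix with coprime entries, so that $\det g$ is a positive integer. Let
$\widetilde G$ be the group of pairs $(g,J)$ with
$J(z)=\zeta(\det g)^{-1/4}(\gamma z+\delta)^{1/2}$ and $|\zeta|=1$. It acts by
$H|(g,J):=J(z)^{-1}H(gz)$. We use one letter for an element of $G$ and a lift of it.
Let $\Gamma^*$ be the lift of $\Gamma$ which fixes $F$. For $A\in\Gamma_0(4)$ let
$A^\theta$ be the lift which fixes $\theta$. We need two standard facts.
\begin{itemize}
\item[(T1)] The function $\theta(Dz)/\theta(z)$ has character $\leg D\delta$ on
$\Gamma_0(4D)$ \cite{Sh}.
\item[(T2)] The group $\Gamma(4)^\theta$ is normalized by $\SL_2(\Z)$. (This follows
from (T1), because $\theta|T=\theta$ and $\theta|S$ is a multiple of $\theta(z/4)$.)
\end{itemize}
Together with \eqref{law2} they show that for each $g\in\widetilde G$ the group
$g^{-1}\Gamma^*g$ contains some $\Gamma(N)^\theta$.

Let $V$ be the space of finite linear combinations of symbols $\sym g$,
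$g\in\widetilde G$, subject to $\sym{Ag}=\sym g$ for $A\in\Gamma^*$ and
$\sym{(1,\zeta)g}=\zeta^{-1}\sym g$. It has a basis indexed by $\Gamma\backslash G$, and
$\widetilde G$ acts by $\sym g|g':=\sym{gg'}$. If $R$ is a $\Gamma^*$-invariant vector
in a right $\widetilde G$-module on which $(1,\zeta)$ acts by $\zeta^{-1}$, and
$\psi=\sum x_g\sym g$, we write $R|\psi:=\sum x_gR|g$. We call $R$ \emph{free} if
$R|\psi\neq0$ for all $\psi\neq0$.

The $\Gamma^*$-invariant vectors of $V$ form the Hecke algebra $\cH$. For
$\phi\in\cH$ and $\psi\in V$ we write $\phi\psi:=\phi|\psi$, so that
$R|(\phi\psi)=(R|\phi)|\psi$. Call $g$ \emph{admissible} if $\Gamma^*$ and
$g^{-1}\Gamma^*g$ agree over $\Gamma\cap g^{-1}\Gamma g$. In that case let
$[g]:=\sum_A\sym{gA}$, where $A$ runs over
$(\Gamma^*\cap g^{-1}\Gamma^*g)\backslash\Gamma^*$. A coset in the support of an
invariant vector must be admissible, so the $[g]$ span $\cH$.

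A \emph{principal part} is a family $R=(R_g)_{g\in\widetilde G}$ of finite sums
$\sum_{n>0}a_nq^{-n}$ such that $R_{gg'}=R_g|g'$ for upper triangular $g'$. The group
acts by $(R|g')_g:=R_{g'g}$. The principal part $P$ of $F$ is defined by
$F|g=P_g+O(1)$ as $y\to\infty$. That of $F|\psi$ is $P|\psi$.

We regard cusps as primitive column vectors $\x=(x_1,x_2)^t$, $\y=(y_1,y_2)^t$ up to
sign, and $X,Y$ denote matrices in $\SL_2(\Z)$ with first columns $\x,\y$. A
\emph{class} is a $\Gamma$-orbit of cusps. The \emph{orders} of $R$ at $\y$ are the $n$
which occur in $R_Y$. If $\y$ has width $w$ and $(T^w,\zeta)\in Y^{-1}\Gamma^*Y$, put
\[
\cE(\y):=\{n: e(-nw)=\zeta\}.
\]
For each positive $n\in\cE(\y)$ there is, up to scalars, exactly one nonzero invariant
principal part which is supported on the class of $\y$ and has the single order $n$
there. We call it a \emph{term}. Every invariant principal part is a finite sum of
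terms. The cusp $\alpha/\gamma$ of $\Gamma_c$ has width $C/(C,\gamma)$, so Proposition
\ref{cusps} determines both the sets $\cE(\y)$ and the terms of $P$.

Suppose that $g$ has determinant $D$ and maps the cusp $\x$ to $\y$. Then
\begin{equation}\label{hnf}
gX=\pm Y\begin{pmatrix}D/t&b\\0&t\end{pmatrix}\qquad(b\in\Z),
\end{equation}
where $t$ is the greatest common divisor of the entries of $Dg^{-1}\y$. Thus the orders
of $R|g$ at $\x$ are $D/t^2$ times those of $R$ at $\y$. A prime $p$ divides $t$ if and
only if $p\mid D$ and $\y$ spans the image of $g$ modulo $p$. We say that $g$ is
\emph{transverse} to a class if $t=1$ for some $\y$ in that class.

The next three lemmas hold for any lift $\Gamma^*$ of a subgroup $\Gamma$ of finite
index in $\PSL_2(\Z)$.

\begin{lemma}\label{average}
\begin{enumerate}
\item If $R$ is not free, then $R|\psi=0$ for some $\psi\in\cH$ whose support contains
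the identity.
\item If $g$ in \eqref{hnf} is admissible, then $\cE(\x)$ meets $(D/t^2)\,\cE(\y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\psi$ with $R|\psi=0$ form a $\widetilde G$-submodule of $V$, so one of them
has a nonzero coefficient of $\sym1$. Its $\Gamma^*$-translates span a finite
dimensional space. On it $\Gamma^*$ acts unitarily if the cosets are declared
orthonormal. The orthogonal projection of $\psi$ to the invariants of this space has
the same coefficient of $\sym1$.

(2) Let $s=D/t^2$, and let $w,w'$ be the widths of $\x,\y$. Take $n\in\cE(\x)$ and
$n'\in s\cE(\y)$. The group $X^{-1}\Gamma^*X$ contains $(T^x,e(-nx))$ for $x\in w\Z$,
and $(gX)^{-1}\Gamma^*gX$ contains $(T^x,e(-n'x))$ for $x\in(w'/s)\Z$. These lifts agree
on the intersection, so $n-n'\in w^{-1}\Z+(s/w')\Z$. This is the claim.
\end{proof}

\begin{lemma}\label{isolate}
Let $R$ be a term of order $n$ on a class $\fb$ of width $w$, and let $g$ have
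determinant $D$ and be transverse to $\fb$. Then $g=Y\diag(D,1)X^{-1}$ with
$\y\in\fb$, and $R|g$ has order $nD$ at $\x$. If $g'$ has determinant $D$ and $R|g'$ has
order $nD$ at $\x$, then $g'\in\Gamma YT^jY^{-1}g$ for an integer $0\leq j<w$.
\end{lemma}

\begin{proof}
If $t=1$ in \eqref{hnf}, then $b$ can be absorbed into $Y$. The hypothesis on $g'$ also
forces $t=1$, so $g'=Y'\diag(D,1)X^{-1}$ with the first column of $Y'$ in $\fb$. Hence
$Y'\in\Gamma YT^j$.
\end{proof}

\begin{lemma}\label{quadratic}
Let $K\subset G$ be a group containing $\Gamma$ with finite index. Suppose that it has
exactly one admissible double coset $\Gamma g\Gamma\neq\Gamma$, and put $Q:=[g]$. Then
$Q^2=\xi Q+\xi'$ with $\xi,\xi'\in\C$ and $\xi'\neq0$. In particular $Q$ is invertible.
\end{lemma}

\begin{proof}
Since $Q^2$ is supported in $K$, it is a combination of $Q$ and $1$. The element
$g^{-1}$ is admissible, so $[g^{-1}]$ is a multiple of $Q$. The coefficient of $\sym1$
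in $[g][g^{-1}]$ is the number of cosets in $\Gamma g^{-1}\Gamma$, which is positive.
\end{proof}

\begin{proposition}\label{reduction}
If $P$ is free, then the conclusion of Theorem \ref{main} (1) holds. If $P$ is not
free, then the conclusion of Theorem \ref{main} (2) holds.
\end{proposition}

\begin{proof}
Let $H=F|\psi$, $h\in\SL_2(\R)$ and $x\in\R$. If $hx$ is a cusp $\y$, then
$Y^{-1}h(x+iy)$ has imaginary part proportional to $1/y$. So $H|h$ has an exponential
singularity at $x$ exactly when $P|\psi$ is nonzero at $\y$.

Suppose instead that $hx$ is irrational, and put $z'=h(x+iy)$. Then $\im z'\asymp y$,
and for some $\kappa$
\[
|H(z')|\ll y^{-1/4}\exp\Big(\kappa\max_{A\in\SL_2(\Z)}\im Az'\Big).
\]
Fix $L$. If $|\gamma|\geq L$, then $\im Az'\ll 1/(L^2y)$. If $|\gamma|<L$, then
$|\gamma z'+\delta|$ is bounded below as $y\to0$. Hence $|H(z')|\leq e^{o(1/y)}$.

Now let $P$ be free. A nontrivial combination of translates can be written as
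$\sum_j(F|\psi_j)|h_j$, with nonzero $\psi_j\in V$ and distinct cosets $Gh_j$. Any two
of the sets $h_j^{-1}\mathbb P^1(\Q)$ share at most two points. The principal part
$P|\psi_1$ is nonzero and invariant under some $\Gamma(N)^\theta$, so it is nonzero at
infinitely many cusps. Choose $x\in\R$ such that $h_1x$ is one of these cusps and $h_jx$
is irrational for $j\neq1$. The combination has an exponential singularity at $x$.

Conversely let $P|\psi=0$ with $\psi\neq0$. Choose $N$, divisible by $4$ and by the
determinants in the support of $\psi$, such that $\Gamma(N)^\theta$ fixes $\psi$. For a
prime $p\equiv1\pmod N$ let $\psi_p:=\sum_h\psi|h$, where $h$ runs over the right cosets
in $\Gamma(N)^\theta\diag(p^2,1)\Gamma(N)^\theta$. By (T1) this is the usual Hecke
operator, and the $h$ lie in distinct cosets of $\SL_2(\Z)$. For $g$ in the support of
$\psi$, the coset $\Gamma gh$ determines the row lattice of $h$ over $\Z_p$, hence $h$,
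hence $\Gamma g$. So the $\psi_p$ are nonzero, and their supports are disjoint.

All $F|\psi_p$ are weak Maass forms on $\Gamma(N)$ which are bounded at the cusps. Such
forms make up a finite dimensional space, because the $\xi$-operator of \cite{BF} maps
it to $S_{3/2}(\Gamma(N))$ with kernel $M_{1/2}(\Gamma(N))$. Thus the $F|\psi_p$ are
linearly dependent.
\end{proof}

\section{The case $c\not\equiv4\pmod 8$}\label{generic}

Here $\Gamma$ is defined by $\beta\equiv0$ and $\alpha\equiv\delta\equiv\pm1\pmod C$. For
a cusp $\y$ put $f:=(y_1,C)$. The corresponding cusp of $\M$ has denominator
$\gamma=Cy_2/f$, and in passing from $\M$ to $F$ orders are multiplied by $f^2/C$.
Proposition \ref{cusps} gives
\begin{equation}\label{E1}
C\,\cE(\y)=\left(k-\tfrac{\epsilon f}4\right)^2+f\Z,\qquad
k:=f\lambda\equiv\pm\tfrac Cc\,ay_2\pmod f,
\end{equation}
where $\epsilon=1$ exactly when $C/f$ is odd. We call $\y$ \emph{aligned} if
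$C\mid y_1$. Aligned cusps have width $1$. We write $v_p$ for the $p$-adic valuation.

\begin{lemma}\label{key}
Every admissible $g$ is transverse to every aligned class.
\end{lemma}

\begin{proof}
Let $p\mid C$. We claim that if $p\mid y_1$, then every element of $\cE(\y)$ has the
least $p$-adic valuation found in any of the sets $\cE(\x)$. If $p$ is odd, or if $p=2$
and $8\mid C$, the numbers in \eqref{E1} are $p$-integral, and they are units when
$p\mid y_1$. If $p=2$ and $C\equiv2\pmod4$, they have valuation $-2$ when $y_1$ is even
and are $2$-integral otherwise. This proves the claim.

Suppose that $p$ also divides $D=\det g$, and that $(0,1)^t$ spans the image of $g$
modulo $p$. Choose $\x$ with $g\x\not\equiv0\pmod p$. In \eqref{hnf} we then have
$p\mid y_1$ and $p\nmid D/t$, so $v_p(D/t^2)<0$. By the claim, this contradicts Lemma
\ref{average} (2). Therefore $t$ is prime to $C$ for every aligned $\y$.

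Finally, $\Gamma\supset\Gamma(C)$. So within a given class we can choose $\y$ outside the
image of $g$ modulo each prime $p\mid D$ with $p\nmid C$. Then $t=1$.
\end{proof}

\begin{proposition}\label{free1}
If $c\not\equiv4\pmod8$ and $c\neq5$, then $P$ is free.
\end{proposition}

\begin{proof}
First let $c\geq6$. The aligned cusps with $ay_2\equiv\pm1\pmod c$ form one class
$\fa$. There $\lambda=1/c$, so $P$ has a term of order $n_0:=C(\frac14-\frac1c)^2$ on
$\fa$. All other aligned terms have smaller order. A term which is not aligned has
$C/f$ odd and at least $3$, so its order is at most $f^2/(16C)\leq C/144$. This is less
than $n_0$ if $c\geq7$. If $c=6$ there is no such term, since $f=2$ gives
$\lambda=\frac12$.

Let $0\neq\psi\in\cH$, and let $g$ have the largest determinant $D$ in its support. Only
the term of order $n_0$, and only cosets of determinant $D$, can contribute the order
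$n_0D$ to $P|\psi$. By Lemmas \ref{key} and \ref{isolate} there is a cusp at which
$\Gamma g$ contributes it and no other coset does. So $P|\psi\neq0$, and $P$ is free by
Lemma \ref{average} (1).

Now let $c=3$, and write $P_3$ and $P_6$ for the principal parts belonging to
$\frac ac=\frac13$ and $\frac16$. We have $\Gamma_3=\Gamma_6=\Gamma_0(6)$, and by
\eqref{law1} the two multipliers coincide. Each of $P_3$, $P_6$ is a single term of
order $\frac1{24}$. The first lies on the class $f=2$ and the second on the class $f=6$.

The group $K$ of matrices with even $\beta$ equals $\Gamma\cup\Gamma T^2\Gamma$. The
element $T^2$ is admissible provided that $\M(\frac13;z)$ and $\M(\frac13;z+\frac13)$
have the same multiplier on $\Gamma_0(18)$. By \eqref{law1}, both $\Phi_1(z)$ and
$\Phi_1(z+\frac13)$ have character $\leg\delta3$ there. Moreover
\[
\frac{\varphi(z+\frac13)}{\varphi(z)}=e\left(\tfrac13\right)
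+\left(1-e\left(\tfrac13\right)\right)\frac{\eta(2z)\eta^2(9z)}{\eta^2(z)\eta(18z)}
\]
is invariant under $\Gamma_0(18)$, by the usual criterion for eta quotients. So Lemma
\ref{quadratic} applies to $Q=[T^2]$.

An element of $K\setminus\Gamma$ maps only cusps with $f=2$ to cusps with $f=6$. Hence
$P_6|Q$ is a nonzero multiple of $P_3$. Since $P_6$ is free and $Q$ is invertible, $P_3$
is free.
\end{proof}

\section{The case $c\equiv4\pmod8$}\label{four}

Write $c=4d$ with $d\geq3$ odd. Now $\Gamma$ is defined by $2d\mid\beta$, $2\mid\gamma$
and $\alpha\equiv\delta\equiv\pm1\pmod{4d}$. We say that $\y$ has \emph{type} $0$,
$\infty$ or $1$ according as it is congruent to $(0,1)^t$, $(1,0)^t$ or $(1,1)^t$ modulo
$2$. If $\det g$ is even, the \emph{type of $g$} is the type of the nonzero vector in
its image modulo $2$. If $\det g$ is odd, $g$ has no type. Thus $t$ in \eqref{hnf} is
even exactly when $g$ and $\y$ have the same type.

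Put $f:=(y_1,d)$, and call $\y$ \emph{aligned} if $f=d$. The \emph{size} of an order $n$
is $m:=2dn$. By Proposition \ref{cusps}, with $\lambda$ written in lowest terms,
\begin{equation}\label{E2}
2d\,\cE(\y)=\begin{cases}
\left(\frac{f-k}2\right)^2+f\Z&\text{for type }0,\text{ where }\lambda=\frac k{4f},\\[2pt]
k^2+f\Z&\text{for type }\infty,\text{ where }\lambda=\frac kf,\\[2pt]
\frac{k^2}4+\frac f2\Z&\text{for type }1,\text{ where }\lambda=\frac k{2f}.
\end{cases}
\end{equation}
So sizes are integers for types $0$ and $\infty$, and have $v_2=-2$ for type $1$. All
terms of $P$ have type $0$, and their sizes are the positive numbers
\begin{equation}\label{sizes}
\left(\tfrac{f-k}2\right)^2-rfk\qquad(f\mid d,\ \ 0<k<f,\ \ (k,2f)=1,\ \ r\geq0).
\end{equation}
For $f=d$ each $k$ belongs to one class, given by $ay_2\equiv\pm k\pmod{4d}$, and this
class has width $2$. Let $\fa$ be the class with $k=1$. When $w=2$ in Lemma
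\ref{isolate}, we call $YTY^{-1}g$ the \emph{partner} of $g$. Note that $YTY^{-1}$ fixes
the type of $\y$ and interchanges the other two types.

The multiplier is simplest in the variable $\tau=z/2$. Let
\[
K:=\{A\in\SL_2(\Z):\beta\equiv0,\ \alpha\equiv\delta\equiv1\pmod d\},\qquad
\omega(A):=e(a_0\gamma/d),
\]
where $16a_0\equiv a^2\pmod d$. Then $\omega$ is a character of $K$. In the variable
$\tau$ the group $\Gamma$ is $K\cap\Gamma_1(4)$. By \eqref{law2} and (T1), the factor of
automorphy of $F$ is
\begin{equation}\label{mult}
\omega(A)\,\theta(A\tau)/\theta(\tau).
\end{equation}
Still in this variable, write $g=A_1\diag(D',1)A_2$ with $A_1,A_2\in\SL_2(\Z)$. Up to a
square factor, $D'$ is the determinant of $g$ in the variable $z$. If
$A_2AA_2^{-1}\equiv\diag(\delta_0^{-1},\delta_0)\pmod{4dD'}$, then (T1) and (T2) give
\begin{equation}\label{conj}
gA^\theta g^{-1}=(gAg^{-1})^\theta\cdot\left(1,\leg{D'}{\delta_0}\right).
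\end{equation}
Determinants, types and sizes always refer to the variable $z$.

\begin{lemma}\label{adm}
Let $g$ be admissible of determinant $D$.
\begin{enumerate}
\item $D$ is a square times a divisor of $d$.
\item If $D$ is odd, $g$ fixes $(1,1)^t$ modulo $2$. If $D$ is even, $g$ is not of type $1$.
\item For aligned $\y$, the number $t$ in \eqref{hnf} is prime to $d$. Hence $g$ is
transverse to every aligned class which does not have the type of $g$.
\item The partner of $g$ with respect to a class of type $0$ or $\infty$ is not
admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In \eqref{conj} take any $\delta_0\equiv1\pmod{4d}$ prime to $D'$. Then $A$ and
$gAg^{-1}$ lie in $\Gamma(4d)$, where $\omega=1$. Admissibility gives
$\leg{D'}{\delta_0}=1$. So the discriminant of $\Q(\sqrt{D'})$ divides $4d$.

(2) Suppose that $g\x\equiv(1,1)^t\pmod2$. Then $\y$ in \eqref{hnf} has type $1$, and
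$v_2(D/t^2)=-v_2(D)$. By Lemma \ref{average} (2) and \eqref{E2}, $D$ is odd and $\x$ has
type $1$.

(3) For $p\mid d$ the numbers in \eqref{E2} are $p$-integral, and they are units if
$p\mid y_1$. So the proof of Lemma \ref{key} applies.

(4) If $D$ is even, then $g$ and its partner have the two types different from that of
the class, and one of these is $1$. If $D$ is odd, they cannot both fix $(1,1)^t$ modulo
$2$. Now use (2).
\end{proof}

Admissible elements of type $0$ need not be transverse to $\fa$, so one pole no longer
suffices. We use three.

\begin{proposition}\label{free2}
If $d\geq11$, then $P$ is free.
\end{proposition}

\begin{proof}
Let $j:=\frac{d-1}2\geq5$. On $\fa$ there are terms of sizes $m_r:=j^2-rd$ for
$r=0,1,2$, namely
\[
m_0=j^2,\qquad m_1=(j-1)^2-2,\qquad m_2=(j-2)^2-6 .
\]
These numbers are prime to $d$. Also $m_1$ and $m_2$ are coprime, and neither is a
square, since two squares cannot differ by $2$ modulo $4$. Thus the $m_r$ are pairwise
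distinct modulo the group $U$ generated by the rational squares and the primes dividing
$d$.

Every other term has a size which is either a square less than $m_0$, or less than
$m_2$. This is clear from \eqref{sizes} if $f=d$. If $f<d$, then $3\leq f\leq d/3$, so
$d\geq15$ and the size is less than $(d/6)^2<m_2$. Consequently the term $m_r$ on $\fa$
is the unique largest term of $P$ with size in $m_rU$.

Suppose that $P|\psi=0$ with $0\neq\psi\in\cH$. For $g$ in the support put
$s(g):=\frac14\det g$ if $g$ has type $0$, and $s(g):=\det g$ otherwise. This is an
integer in $U$, by Lemma \ref{adm} (1). For $\y$ of type $0$ we have $D/t^2\leq s(g)$ in
\eqref{hnf}. Equality holds for some $\y\in\fa$. If $g$ is not of type $0$, this is Lemma
\ref{adm} (3). If $g$ has type $0$, then changing $y_1$ by $2$ modulo $4$ changes
$Dg^{-1}\y$ modulo $4$. Both even residues occur in $\fa$, so we can arrange $t=2$.

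Choose $g$ for which $s:=s(g)$ is maximal, and choose $X,Y$ in \eqref{hnf} with
$\y\in\fa$ and $D/t^2=s$. Then $\Gamma g$ is one of the four cosets
\[
\Gamma g_b,\qquad g_b:=YT^{b/2}\diag(s,1)X^{-1}\qquad(b=0,1,2,3).
\]
Consider the coefficient of size $sm_r$ in $(P|\psi)_X$. A term of $P$ which contributes
to it has size at least $m_r$ and lying in $m_rU$, so it is the term $m_r$ on $\fa$. A
coset which contributes therefore maps $\x$ into $\fa$ and has $D/t^2=s$. Since
$s\geq D/4$, it has $t\leq2$, and so it is one of the $\Gamma g_b$. Let $x_b$ be the
coefficient of $\sym{g_b}$ in $\psi$, where $T^{b/2}$ is lifted to $(T^{b/2},1)$. We
obtain
\[
0=\sum_{b=0}^3x_b\,e\left(-\tfrac{bm_r}{4d}\right)
=\sum_{b=0}^3x_b\,e\left(-\tfrac{bm_0}{4d}\right)i^{br}\qquad(r=0,1,2).
\]
Since $g_0$ and $g_2$ are partners, Lemma \ref{adm} (4) gives $x_0=0$ or $x_2=0$. What
remains is a $3\times3$ Vandermonde system. Hence all $x_b$ vanish, contrary to the
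choice of $g$.
\end{proof}

\section{The cases $c=12$, $20$, $28$ and $36$}\label{small}

We keep the notation of Section \ref{four}. By \eqref{sizes}, the aligned terms of $P$
have the following sizes.
\begin{equation}\label{table}
d=3:\ 1;\qquad d=5:\ 4,1;\qquad d=7:\ 9,4,2,1;\qquad d=9:\ 16,7,4,1.
\end{equation}
Other terms occur only for $d=9$, and they have size $1$.

Let $\Gamma'$ be the group which is $K\cap\Gamma_0(4)$ in the variable $\tau$, and hence
$K\cap\Gamma(2)$ in the variable $z$. It contains $\Gamma$ with index $2$. It has two
lifts extending $\Gamma^*$. The lift $\Gamma'_+$ is given by \eqref{mult}, and
$\Gamma'_-$ is given by \eqref{mult} times $\leg{-4}\delta$. Let
$Z\in\Gamma'_+\setminus\Gamma^*$, and put $\pi_\pm:=\frac12(1\pm\sym Z)\in\cH$. Then
$V=\pi_+V\oplus\pi_-V$, and $\pi_\pm V$ is the module of Section \ref{hecke} for
$\Gamma'_\pm$. Let $P_\pm:=P|\pi_\pm$.

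On cusps of type $0$ the element $Z$ replaces $\lambda$ by $\frac12-\lambda$. So $P$ and
$P|Z$ have disjoint supports, and the terms of $P_\pm$ are again given by
\eqref{table}. In this section classes and terms refer to $\Gamma'_\pm$. Lemma \ref{adm}
remains valid, since admissibility for $\Gamma'_\pm$ implies admissibility for
$\Gamma^*$. An aligned class now has width $2$, and it is determined by its type and by
$\pm y_2$ modulo $d$. For types $0$ and $\infty$, \eqref{E2} shows that its possible
sizes are the integers $m$ with
\begin{equation}\label{allowed}
4m\equiv(ay_2)^2\pmod d.
\end{equation}

Let $K$ act on the variable $\tau$. In that variable a cusp $\y$ of type $0$ becomes
$(y_1/2,y_2)^t$, and the size $m$ becomes the order $m/(4d)$. A cusp of type $\infty$ or
$1$ becomes $(y_1,2y_2)^t$, and $m$ becomes the order $m/d$. The group $K$ preserves
these orders, and it fixes aligned cusps modulo $d$.

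There are two double cosets of $\Gamma'$ in $K\setminus\Gamma'$, given by
$\gamma\equiv2\pmod4$ and by odd $\gamma$. The first maps type $\infty$ to type $1$
without changing sizes, so it is not admissible by Lemma \ref{average} (2). The second
contains an element $g\equiv S\pmod4$, for which
$\Gamma'\cap g^{-1}\Gamma'g=K\cap\pm\Gamma(4)$. It is admissible by \eqref{mult} and
(T2). Lemma \ref{quadratic} therefore gives an invertible operator $Q$ with
$Q^2=\xi Q+\xi'$.

\begin{lemma}\label{Qaction}
\begin{enumerate}
\item Let $R$ be a term of type $0$ and size $m$, where $4\nmid m$. Then $R|Q^{\pm1}$ is
a nonempty sum of terms of type $0$ and size $m$ or, if $m$ is odd, of type $1$ and size
$m/4$. If $R$ is aligned, then so are these terms, and there is at most one of each
type.
\item If $R$ is an aligned term of type $\infty$ and size $m$, then $R|Q$ is an aligned
term of type $0$ and size $4m$. Every aligned term of type $0$ with size divisible by
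$4$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $Q$ and $Q^{-1}$ are invertible and supported in $K$. So (1) follows from the above
description of the action of $K$ and from the $2$-adic valuations in \eqref{E2}. A
matrix with odd $\gamma$ maps only cusps of type $0$ to cusps of type $\infty$, which
gives the first statement of (2). The corresponding classes of types $0$ and $\infty$
satisfy $y_2\equiv\pm2y_2'\pmod d$, so the second statement follows from
\eqref{allowed}.
\end{proof}

\begin{proposition}\label{notfree}
If $d=3$ or $d=5$, then $P$ is not free.
\end{proposition}

\begin{proof}
At an aligned cusp of type $1$ the generator $YT^2Y^{-1}$ of the stabilizer has
$\delta\equiv3\pmod4$. So a given size is possible there for at most one of
$\Gamma'_+$, $\Gamma'_-$. By Lemma \ref{Qaction} (1) we can thus choose the sign so that
the term $R_1$ of size $1$ in $P_\pm$ satisfies $R_1|Q=\kappa R_1$ for some
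$\kappa\in\C$.

In the variable $z$, take a matrix in $\SL_2(\Z)$ which is congruent to $S$ modulo $4$
and to $I$ modulo $d$. It maps $\theta(z/2)$ to a multiple of itself, so it normalizes
$\Gamma'_\pm$. It defines a Hecke operator $W$, which we scale so that $W^2=1$. This
operator preserves sizes and alignment, and it interchanges the types $0$ and $\infty$.
Define recursively $R_m':=R_m|W$ and $R_{4m}:=R_m'|Q$. By Lemma \ref{Qaction} (2), $R_m$
and $R_m'$ are aligned terms of size $m$, of types $0$ and $\infty$. By \eqref{table}
and \eqref{allowed}, $P_\pm$ lies in the span of $R_1$ and $R_4$.

We have $R_4|(Q-\xi)=\xi'R_1'$. Hence the four operators
\[
1,\qquad Q-\xi,\qquad(Q-\xi)W,\qquad(Q-\xi)WQ
\]
map $P_\pm$ into the three dimensional span of $R_1,R_1',R_4$. These operators are
linearly independent, because they map $R_1'$ to
\[
R_1',\qquad R_4-\xi R_1',\qquad R_4'-\xi R_1,\qquad R_{16}-\xi\kappa R_1 .
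\]
So a nonzero element of $\pi_\pm V$ annihilates $P$.
\end{proof}

\begin{proposition}\label{free3}
If $d=7$ or $d=9$, then $P$ is free.
\end{proposition}

\begin{proof}
Suppose that $P|\psi=0$, with $\psi\in\cH$ as in Lemma \ref{average} (1) for the group
$\Gamma$. Let $p$ be the prime dividing $d$. By Lemma \ref{adm} (1), each determinant in
the support is a square or $p$ times a square. All sizes of $P$ are prime to $p$, so the
two corresponding parts of $\psi$ annihilate $P$ separately. We may therefore assume that
all determinants are squares.

Choose $Z$ congruent to $-I$ modulo a high power of $2$, and to $I$ modulo a
sufficiently divisible odd multiple of $d$. By \eqref{conj} we have
$gZg^{-1}\in\Gamma^*Z$ for all $g$ in the support. Thus $\psi|Z=\sym Z\psi$. It follows
that $\pi_\pm\psi$ lies in the Hecke algebra of $\Gamma'_\pm$ and annihilates $P_\pm$.
Choose the sign so that $\pi_\pm\psi\neq0$, and put $\psi':=Q\pi_\pm\psi\neq0$. Write
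$P_\pm|Q^{-1}=R+R'$, where $R$ collects the terms whose size is a rational square. The
determinants in $\psi'$ are squares, so
\[
R|\psi'=R'|\psi'=0 .
\]
From \eqref{table} and Lemma \ref{Qaction} we read off the following.
\begin{itemize}
\item If $d=7$, then $R$ consists of one aligned term of type $\infty$ and size $1$,
terms of type $0$ and odd size, and terms of type $1$. Further, $R'$ is one aligned term
of type $0$.
\item If $d=9$, then $R$ consists of one aligned term of type $\infty$ and size $4$, and
terms whose sizes have $v_2\leq0$. Further, $R'\neq0$ consists of at most one aligned
term of type $0$ and size $7$, and at most one aligned term of type $1$ and size
$\frac74$.
\end{itemize}
Let $\cS$ be the set of $g$ in the support of $\psi'$ for which $v_2(\det g)$ is maximal.
Call an aligned term $L$ of $R$ (or $R'$), of size $m$, \emph{leading} if each other
term of $R$ (or $R'$), of size $m'$, satisfies one of two conditions: either
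$v_2(m')<v_2(m)$, or $v_2(m')=v_2(m)$ and all elements of $\cS$ have the type of that
term.

Suppose that $L$ is leading and that some $g\in\cS$ does not have the type of $L$.
Choose such a $g$ with largest determinant $D$. If a term of size $m'$ and a coset
$\Gamma g'$ of determinant $D'$ contribute the size $mD$, then $m'D'/t^2=mD$. Comparing
$2$-adic valuations, we see that $v_2(m')=v_2(m)$, that $g'\in\cS$, and that $t$ is odd.
So $g'$ does not have the type of the term. Hence the term is $L$, and then $D'=D$ and
$t=1$ by the choice of $g$. By Lemmas \ref{adm} (3) and \ref{isolate}, the contribution
of $g$ at a suitable cusp can be cancelled only by its partner, which must therefore lie
in $\cS$. With Lemma \ref{adm} (4) we obtain two conclusions.
\begin{itemize}
\item[(a)] If a leading term has type $0$ or $\infty$, then all elements of $\cS$ have
that type.
\item[(b)] If a leading term has type $1$, then not all elements of $\cS$ have type
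$\infty$. Indeed, the partner of an element of type $\infty$ has type $0$ in this case.
\end{itemize}
For $d=7$, apply (a) to $R'$. All elements of $\cS$ have type $0$. Then the term of type
$\infty$ in $R$ is leading, which contradicts (a). For $d=9$, apply (a) to $R$. All
elements of $\cS$ have type $\infty$. But $R'$ has a leading term of type $0$ or $1$,
which contradicts (a) or (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cases $c=4,5$ were treated in Section \ref{trans}. For all other $c$, combine
Proposition \ref{reduction} with Propositions \ref{free1}, \ref{free2}, \ref{notfree}
and \ref{free3}.
\end{proof}

\section{Proof of Theorem \ref{group} and Corollary \ref{cor}}\label{last}

\begin{proof}[Proof of Theorem \ref{group}]
(1) By Proposition \ref{law} and Theorem \ref{main}, it remains to prove necessity for
$c=2,5,12,20$.

Let $c\in\{5,12,20\}$, and let $F|g$ be a multiple of $F$. By the proof of Proposition
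\ref{reduction}, the exponential singularities of $F$ are the finite cusps at which
$P\neq0$. So $g$ maps infinitely many rational points to rational points. Hence
$g\in G$. It is admissible, and it permutes the cusps at which $P\neq0$.

For $c=12,20$, the closure of this set of cusps in $\mathbb P^1(\Q_2)$ is $2\Z_2$. An
element of type $0$ maps some cusp outside $2\Z_2$ into $2\Z_2$, so $g$ is not of type
$0$. In all three cases, then, $g$ is transverse to the aligned class $\fa$ with
$\lambda=1/c$. The largest order of $P$ is attained on $\fa$, so $\det g=1$. For
$c=12,20$ it is attained only there. Thus $g$ preserves $\fa$, and $g\in\Gamma$ by Lemmas
\ref{isolate} and \ref{adm} (4). For $c=5$, $P$ is nonzero exactly at the cusps with
even $y_1$ outside the aligned class with $\lambda=\frac25$. So $g$ preserves that
class. Since its width is $1$, we get $g\in\Gamma$.

Now let $c=2$, and let $\Sigma\subset\PSL_2(\R)$ be the stabilizer of $\C\M$. By
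Proposition \ref{law}, the Fourier exponents of $\M$ at $0$ lie in
$-\frac1{16}+\frac12\Z$, whereas $\M$ has a nonzero constant term at $\infty$. So no
element of $\Sigma$ maps $0$ to $\infty$. As a proper closed subgroup containing a
lattice, $\Sigma$ is discrete. It has at least two cusps, so its covolume is at least
$\pi$ by the Gauss--Bonnet formula. This is the covolume of $\Gamma_2=\Gamma_0(2)$, and
the two groups are equal.

(2) The number $N_c$ is divisible by $4$ and by $c$, and $N_c(\frac ac+\frac14)^2$ is an
integer. Sufficiency thus follows from \eqref{law2}. Conversely, if $\M$ is a form on
$\Gamma_1(N)$, then its exponents at $0$ lie in $\frac1N\Z$. By Proposition \ref{cusps}
they also lie in $-(\lambda-\frac14)^2+\frac1C\Z$, where $\lambda$ has denominator $c$.
If $c\not\equiv4\pmod8$, every element of this set has denominator $N_c$. If $c=4d$ with
$d$ odd, every element has denominator divisible by $d^2$, and so $4d^2\mid N$.
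\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The generating functions of the differences
$\overline N(r,\ell;n)-\overline N(0,\ell;n)$ are related to the series
$\mathcal O(e(\frac a\ell);q)$, $1\leq a\leq\frac{\ell-1}2$, by an invertible matrix. Up
to a polynomial, $\sum b(n)q^{Mn+B}$ is therefore the holomorphic part of
\[
H(z)=\sum_{a=1}^{(\ell-1)/2}\ \sum_{j=0}^{M-1}x_a\,e\left(-\tfrac{Bj}M\right)
\M\left(\tfrac a\ell;z+\tfrac jM\right),
\]
where not all $x_a$ vanish. By \eqref{cosets} and Theorem \ref{main}, $H$ has an
exponential singularity. Its non-holomorphic part is $O(y^{-1/2})$ by \eqref{defM}. If
$b(n)=O(e^{\kappa\sqrt n})$ held for every $\kappa>0$, we would have
$|H(x+iy)|\leq e^{o(1/y)}$ for all $x$, a contradiction.
\end{proof}

\end{document}
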